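\documentclass[prd,nofootinbib,a4paper]{revtex4}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}

\begin{document}

\title{Beyond the composite coupling in massive gravity: a classification of matter metrics and new interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In de Rham, Gabadadze, Tolley (dRGT) massive gravity, matter can couple to a ``composite'' metric without reviving the Boulware-Deser ghost in the decoupling limit. The existing uniqueness theorems for this coupling assume an internal Poincar\'e symmetry and allow only first derivatives of the St\"uckelberg fields $\phi^a$. In this paper, we drop both assumptions and solve the stability conditions non-perturbatively. We show that in the decoupling limit, every solution is the Minkowski metric written in coordinates $y=Ax+B\phi+\xi$, with $A$, $B$ constant matrices and $\xi$ a local function. For metrics with only first derivatives, the same classification follows from the degeneracy of the kinetic matrix alone. With Poincar\'e symmetry, the composite coupling is thus unique at any finite derivative order, up to a relabelling of the matter fields. Once translations are broken it is no longer unique: we find a disformal extension with four free functions, including a three-function family whose vacuum energy keeps the dRGT form.
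\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

When gravity is mediated by more than one field, the geometry seen by matter becomes part of the definition of the theory. Bekenstein turned this freedom into a way of building models, by coupling matter to a metric made from all the gravitational fields \cite{Bekenstein}. Later experience with scalar-tensor theories showed that the outcome of such a search depends on the rules one adopts. Second order equations of motion, for instance, are sufficient to avoid an Ostrogradski ghost, but a degenerate kinetic matrix can do the same job in a larger class of theories \cite{LangloisNoui}.

In dRGT massive gravity \cite{dRG,dRGT}, the additional fields are four St\"uckelberg scalars $\phi^a$. A constraint removes the Boulware-Deser mode \cite{BD,HR}, and it is generically lost when one matter sector couples to both metrics of the theory \cite{Yamashita,dRHR}. The composite coupling \cite{dRHR,NollerMelville} also loses the constraint, but it is free of the ghost in the decoupling limit, so it can be used as an effective theory \cite{dRHR2,dRT}.

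G\"umr\"uk\c{c}\"uo\u{g}lu and Koyama \cite{GK} searched for other couplings of this kind, starting from a general disformal relation for the four scalars. They found that only the composite metric survives up to four-point interactions. They left open the non-linear problem, the possibility that a different parameterisation would uncover other solutions, and the case where the translation symmetry of $\phi^a$ is broken. With other diagnostics, uniqueness to all orders had been obtained in Refs.~\cite{Huang,Matas}. These results also rely on the internal Poincar\'e symmetry and exclude derivatives of the two metrics. The derivative-dependent case is posed as an open problem in Ref.~\cite{Huang}.

In this paper, we classify the matter metrics that depend smoothly on any finite number of derivatives of $\phi^a$, with no internal symmetry. The result answers the questions of Ref.~\cite{GK} and settles the derivative-dependent case for sectors that couple through a single metric. It has two sides. Derivatives lead to nothing new in the decoupling limit, and for metrics without them, neither does degeneracy. Breaking translations, on the other hand, does lead to new couplings, and we obtain all of the Lorentz invariant ones in closed form.

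We recall the composite coupling and its uniqueness theorems in Section~\ref{sec:review}. Section~\ref{sec:formulation} defines the class of metrics and three stability criteria, which we solve in Section~\ref{sec:solution}. In Section~\ref{sec:couplings}, we impose the internal symmetries and present the new couplings. Section~\ref{sec:discussion} discusses the scope of the results. Three appendices contain the more technical steps.

\section{The composite coupling: scales and uniqueness theorems}
\label{sec:review}

We use the signature $(-+++)$ and consider the action
\begin{equation}
S=\frac{M_p^2}{2}\int d^4x\sqrt{-g}\left[R[g]+m^2\sum_{n=0}^4\beta_n\,e_n(\sqrt\gamma)\right]+S_m[G,\chi]\,,
\label{eq:action}
\end{equation}
where $\gamma\equiv g^{-1}f$, $f_{\mu\nu}\equiv\eta_{ab}\partial_\mu\phi^a\partial_\nu\phi^b$, and $e_n$ are the elementary symmetric polynomials. We take the principal square root, whose eigenvalues have positive real parts. The matter fields $\chi$ couple covariantly to a metric $G_{\mu\nu}$. The parameters $\beta_n$ may be constants or functions of $\phi^a\phi_a$. The latter choice is generalised massive gravity, which also has five degrees of freedom \cite{dRKT,dRFT}. The strong coupling scale is $\Lambda_3=(M_pm^2)^{1/3}$.

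It is convenient to introduce the symmetric vielbein
\begin{equation}
e^a_\mu\equiv\partial_\nu\phi^a\,(\gamma^{-1/2})^\nu{}_\mu\,,\qquad
\eta_{ab}\,e^a_\mu e^b_\nu=g_{\mu\nu}\,,\qquad
\eta_{ab}\,e^a_\mu\,\partial_\nu\phi^b=(g\sqrt\gamma)_{\mu\nu}\,.
\label{eq:vielbein}
\end{equation}
This is a function of $g$ and $\partial\phi$, not an independent field. The composite metric has the vielbein $\alpha\,e^a+\beta\,d\phi^a$ with constant $\alpha$ and $\beta$, that is,
\begin{equation}
G_{\mu\nu}=\alpha^2g_{\mu\nu}+2\,\alpha\beta\,(g\sqrt\gamma)_{\mu\nu}+\beta^2f_{\mu\nu}\,.
\label{eq:composite}
\end{equation}

Huang {\it et al.} \cite{Huang} showed that \eqref{eq:composite} is the only covariant power series in $\sqrt\gamma-1$ that passes two tests. The first is that the helicity-0 equation contains no higher derivatives. The second is that the vacuum energy $\sqrt{-G}$, which matter loops generate, is a dRGT potential. Matas \cite{Matas} reached the same coupling from the decoupling limit equations, without assuming at the outset that matter sees a single metric. Further families of candidates were examined in Refs.~\cite{Heisenberg,MelvilleNoller}, the latter including a test of the lapse constraint in mini-superspace.

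The composite coupling works because it reduces to a coordinate transformation of flat space in the helicity-0 sector \cite{GK}. Matter can then be separated from the graviton by a Galileon duality \cite{dRKT,Matas}. We will show that this is the only mechanism available in a much larger class.

\section{Formulation of the general matter coupling}
\label{sec:formulation}

\subsection{Formalism}

We let $G_{\mu\nu}$ be any Lorentzian tensor that depends smoothly on $g_{\mu\nu}$, $m\phi^a$, $\partial_\mu\phi^a$, the curvature, and finitely many of their covariant derivatives. Each derivative beyond those in $\partial_\mu\phi^a$ comes with a factor $1/\Lambda_3$. Internal indices may be contracted with arbitrary constant tensors. The argument $m\phi^a$ allows the couplings to vary over distances $1/m$ in field space, as the mass parameters do in Ref.~\cite{dRFT}. We call $G$ {\it algebraic} if it depends only on $g$, $\phi$ and $\partial\phi$.

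In units where $\Lambda_3=1$, we decompose the fields as
\begin{equation}
g_{\mu\nu}=\eta_{\mu\nu}+m^2h_{\mu\nu}\,,\qquad
\phi^a=\frac{\bar\phi^a}{m}+\bar S^a{}_\mu x^\mu+m\,V^a+\partial^a\pi\,,
\label{eq:decomposition}
\end{equation}
where $\bar\phi$ is constant and $\bar S$ is the constant background value of $\sqrt\gamma$, so that $\eta\bar S$ is symmetric. The usual vacuum has $\bar S=1$. The decoupling limit is $m\to0$ with the matter action held fixed \cite{dRHR,dRT}. In this limit $h$ and $V$ drop out of $G$, leaving
\begin{equation}
G[\pi]=G(\Pi,\partial\Pi,\dots,\partial^{k-2}\Pi)\,,\qquad \Pi_{\mu\nu}\equiv\partial_\mu\partial_\nu\pi\,,
\label{eq:limit}
\end{equation}
for some $k\geq2$, with $\bar\phi$ and $\bar S$ as parameters. We write $\bar G\equiv G[0]$. The statements below hold in a finite neighbourhood of $\Pi=\partial\Pi=\dots=0$, which we may shrink when needed. No expansion in powers of $\pi$ is made, and analyticity is not assumed.

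\subsection{Stability criteria}

We consider three ways of formulating the absence of the ghost.

\medskip\noindent
{\it (i) No Einstein-Hilbert vertices below $\Lambda_3$.} In Ref.~\cite{GK}, the dRGT metric is expressed in terms of the matter metric and $\phi^a$, and the action is expanded in the Jordan frame. The Einstein-Hilbert vertices with one tensor leg sum to $M_p$ times the Einstein tensor of the transformed metric at $h=0$, contracted with the Jacobian of the transformation and with $h$. All of them appear below $\Lambda_3$. For an invertible Jacobian, they vanish precisely when this Einstein tensor does. Ref.~\cite{GK} imposes this up to order $\pi^3$. The exact condition on a functional of the form \eqref{eq:limit} is
\begin{equation}
R_{\mu\nu}\big[G[\pi]\big]=0\qquad\text{for all }\pi\,.
\label{eq:ricci}
\end{equation}
Its solution does not depend on which frame the functional describes, so it covers the problem of Ref.~\cite{GK} once the names of the two metrics are exchanged.

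\medskip\noindent
{\it (ii) A second order equation for $\pi$.} Write $\delta G={\cal D}\,\delta\pi$, where ${\cal D}$ is a differential operator. Matter contributes a term proportional to ${\cal D}^\dagger T$ to the equation for $\pi$. Here $T^{\mu\nu}$ is the stress tensor and the adjoint is taken with the measure $\sqrt{-G}$. Following Refs.~\cite{Huang,Matas}, we ask that this term has no higher derivatives once the conservation law is used. That is, identically in $T$,
\begin{equation}
{\cal D}^\dagger T=W_{\mu\nu}(\Pi)\,T^{\mu\nu}+W^\rho_{\mu\nu}(\Pi)\,\nabla_\rho T^{\mu\nu}+{\cal K}_\nu\big(\nabla_\mu T^{\mu\nu}\big)\,,
\label{eq:secondorder}
\end{equation}
where $\nabla$ is compatible with $G$, and ${\cal K}_\nu$ is any differential operator whose coefficients are smooth local functions of $\pi$.

\medskip\noindent
{\it (iii) A degenerate kinetic matrix.} For algebraic metrics, we can use a condition that tolerates higher derivatives in the equations. We take a single scalar field as a probe,
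\begin{equation}
{\cal L}_m=\sqrt{-G}\left(P+\lambda P^2-\frac{\mu^2}{2}\chi^2\right)\,,\qquad
P\equiv-\frac12\,G^{\mu\nu}\partial_\mu\chi\,\partial_\nu\chi\,,
\label{eq:probe}
\end{equation}
with fixed non-zero $\lambda$ and $\mu$. We require that the Hessian of ${\cal L}_m$ with respect to $(\ddot\pi,\dot\chi)$ is singular for small $\chi$ and $\partial\chi$, for an open set of spacelike slicings. This is the standard necessary condition for the absence of an Ostrogradski mode \cite{LangloisNoui}.

The gravitational action does not affect this condition. On helicity-0 configurations, where $g=\eta$ and $\sqrt\gamma=\partial\phi$, the momenta of the potential are
$\partial e_n/\partial\dot\phi^a\propto\delta^{0\nu_2\cdots\nu_n}_{ab_2\cdots b_n}\partial_{\nu_2}\phi^{b_2}\cdots\partial_{\nu_n}\phi^{b_n}$.
They contain only spatial derivatives of $\phi^a$, so the potential adds nothing to the $\ddot\pi$ row of the kinetic matrix.

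\section{Solving the stability conditions in the decoupling limit}
\label{sec:solution}

\subsection{Localised configurations}

The criteria are identities for arbitrary $\pi$, so we can test them on configurations that vanish at large distances. Let ${\cal U}$ be the convex set of smooth, compactly supported functions whose derivatives of order $0,\dots,k$ are all smaller than $\epsilon$ in magnitude. We choose $\epsilon$ so that $G[\pi]$ is uniformly close to $\bar G$ for $\pi\in{\cal U}$. The constant time slices of an inertial frame of $\bar G$ are then Cauchy surfaces for $G[\pi]$.

By the {\it jet} of $\pi$ at a point, we mean the list of its derivatives of order $0,\dots,k+1$ there. The jets of the members of ${\cal U}$ form a convex open set ${\cal J}$ containing zero. Derivatives of order above $k$ can be changed at will without leaving ${\cal U}$, by adding a monomial times a narrow bump function. A local identity proved on ${\cal U}$ therefore holds for any $\pi$, wherever its jet lies in ${\cal J}$.

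\subsection{Flatness}

We first show that each of (i) and (ii) makes $G[\pi]$ flat for $\pi\in{\cal U}$.

Suppose that (i) holds. For a Ricci-flat metric, the Bianchi identities give the wave equation $\Box\,{\rm Riem}={\rm Riem}*{\rm Riem}$, where $*$ denotes a sum of contractions. Treating one factor on the right as a given coefficient, this is a linear homogeneous wave equation on a globally hyperbolic space-time. Its solutions are uniquely determined by their Cauchy data \cite{BGP}. The curvature vanishes outside the support of $\pi$, so the data on an early slice are zero. Hence $G[\pi]$ is flat.

Suppose instead that (ii) holds, and evaluate \eqref{eq:secondorder} on a background with constant $\Pi$. There $G$ is constant, and ${\cal D}^\dagger$ has constant coefficients with at least two derivatives in each term. It thus annihilates any $T$ that is affine in $x$. Taking such a $T$ to be conserved, we find that $W_{\mu\nu}=0$, and that $W^\rho_{\mu\nu}t_\rho{}^{\mu\nu}=0$ whenever $t_\mu{}^{\mu\nu}=0$. The latter means $W^\rho_{\mu\nu}=\delta^\rho_{(\mu}w_{\nu)}$ for some $w$. Since these coefficients depend only on $\Pi$, they have this form on every background, and can be absorbed in ${\cal K}$. The adjoint of \eqref{eq:secondorder} then reads
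\begin{equation}
\delta G={\cal L}_\zeta G\,,
\label{eq:puregauge}
\end{equation}
where the vector $\zeta$ is a differential operator acting on $\delta\pi$. Along the path $s\pi$, $0\leq s\leq1$, we get $\partial_sG[s\pi]={\cal L}_{\zeta_s}G[s\pi]$ with $\zeta_s$ supported in a fixed compact set. The flow of $-\zeta_s$ pulls $G[\pi]$ back to $\bar G$, so $G[\pi]$ is again flat.

\subsection{Inertial coordinates}

A flat metric on $\mathbb R^4$ can be written as
\begin{equation}
G_{\mu\nu}[\pi]=\eta_{ab}\,\partial_\mu y^a\,\partial_\nu y^b\,,
\label{eq:pullback}
\end{equation}
and on any connected open set, two choices of $y$ differ by a Poincar\'e transformation. We fix a constant matrix $\bar E$ with $\bar G=\bar E^T\eta\bar E$, and normalise $y=\bar Ex$ outside a ball containing the support of $\pi$.

Although $y$ is found by integration, it is a local function of $\pi$. We prove in Appendix~\ref{app:locality} that
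\begin{equation}
y=\bar Ex+Y(\pi,\partial\pi,\dots,\partial^{k+1}\pi)\,,
\label{eq:local}
\end{equation}
with $Y$ smooth on ${\cal J}$.

To determine how $Y$ depends on its first two arguments, we use the invariance of $G[\pi]$ under $\delta\pi=c+c_\mu x^\mu$. The induced variation of \eqref{eq:local} preserves \eqref{eq:pullback}, so it is a Killing vector of Minkowski space:
\begin{equation}
(c+c_\mu x^\mu)\,Y_{,\pi}+c_\mu Y^{,\mu}=\Omega\,y+b\,.
\label{eq:killing}
\end{equation}
Here $Y_{,\pi}\equiv\partial Y/\partial\pi$ and $Y^{,\mu}\equiv\partial Y/\partial(\partial_\mu\pi)$, while $b$ and $\Omega$ are independent of $x$, with $\eta\Omega$ antisymmetric.

We can read off $\Omega$ and $b$ far from the support of $\pi$, where the jet is zero and $y=\bar Ex$. The terms linear in $x$ give $(\Omega\bar E)^a{}_\mu=Y^a_{,\pi}(0)\,c_\mu$, so $\Omega$ has rank at most one. An antisymmetric matrix has even rank, hence $\Omega=0$. Choosing $c_\mu\neq0$ shows that $Y_{,\pi}(0)=0$, and it follows that $b=c_\mu Y^{,\mu}(0)$.

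With these values, \eqref{eq:killing} implies $Y_{,\pi}=0$ and $Y^{,\mu}=Y^{,\mu}(0)$ throughout ${\cal J}$. Since ${\cal J}$ is convex, $Y^a=B^a{}_b\,\partial^b\pi+\xi^a$, where $B$ is constant and $\xi$ depends only on $\Pi$ and its derivatives. Defining $A\equiv\bar E-B\bar S$ and dropping an additive constant, we arrive at
\begin{equation}
y^a=A^a{}_\mu x^\mu+B^a{}_b\,\phi^b+\xi^a(\Pi,\partial\Pi,\dots,\partial^{k-1}\Pi)\,.
\label{eq:main}
\end{equation}

Conversely, the metric defined by \eqref{eq:pullback} and \eqref{eq:main} is flat, so it satisfies (i). It also obeys \eqref{eq:puregauge} with $\zeta=(\partial y)^{-1}\delta y$, so it satisfies (ii).

On a background with constant $\Pi$, the function $\xi$ is constant and
\begin{equation}
G=(A+BS)^T\eta\,(A+BS)\,,\qquad S\equiv\bar S+\eta^{-1}\Pi\,.
\label{eq:algebraic}
\end{equation}
We call this the algebraic part of $G$. If $G$ is algebraic, then \eqref{eq:algebraic} holds for all configurations and $\xi$ can be dropped.

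\subsection{Degeneracy}

We now turn to (iii). Choose linear coordinates adapted to the slicing and let $n=dx^0$. Varying $\ddot\pi$ means moving along the line $\Pi+s\,nn^T$, and a prime will denote $d/ds$. For small gradients, $\partial^2{\cal L}_m/\partial\dot\chi^2\neq0$, so we can pass to the matter Hamiltonian ${\cal H}$ with momentum $p$. At fixed $p$,
\begin{equation}
{\cal H}''=-{\cal L}_m''+\frac{(\partial{\cal L}_m'/\partial\dot\chi)^2}{\partial^2{\cal L}_m/\partial\dot\chi^2}\,,
\end{equation}
so (iii) is equivalent to ${\cal H}''=0$.

At $p=0$ we have $G^{0\mu}\partial_\mu\chi=0$, and therefore
\begin{equation}
{\cal H}\big|_{p=0}=u\left(\frac{\mu^2}{2}\chi^2+\frac{\sigma}{2}-\frac{\lambda\,\sigma^2}{4}\right)\,,\qquad
u\equiv\sqrt{-G}\,,\qquad\sigma\equiv q^{ij}\partial_i\chi\,\partial_j\chi\,,
\end{equation}
where $q^{ij}$ is the inverse of the spatial metric $G_{ij}$. The three terms scale differently with $\chi$ and $\partial_i\chi$, so $u''=(u\sigma)''=(u\sigma^2)''=0$. The identity
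\begin{equation}
2\,u\,\sigma'^2=(u\sigma^2)''-2\,\sigma\,(u\sigma)''+\sigma^2u''
\end{equation}
then gives $\sigma'=0$ for every $\partial_i\chi$. We are left with
\begin{equation}
G_{ij}'=0\,,\qquad\big(\sqrt{-G}\big)''=0\,.
\label{eq:degeneracy}
\end{equation}
In Appendix~\ref{app:degeneracy}, we show that the general solution of these equations is \eqref{eq:algebraic}.

Conversely, for \eqref{eq:algebraic} the components $E^a_i$ of the vielbein $E=A+BS$ are independent of $\ddot\pi$, and $E^a_0$ is affine in it. The lapse and shift are the components of $E^a_0$ in a basis built from the $E^a_i$, so they are affine in $\ddot\pi$ as well. The Hamiltonian is linear in the lapse and shift, with coefficients that depend on the metric only through $G_{ij}$. Hence ${\cal H}''=0$.

\subsection{Summary of the conditions}

We have established the following result.

\medskip\noindent
{\it Let $G[\pi]$ be any smooth Lorentzian metric of the form \eqref{eq:limit}. In a neighbourhood of the background, criteria (i) and (ii) are each equivalent to Eqs.~\eqref{eq:pullback} and \eqref{eq:main}. If $G$ is algebraic, criteria (i), (ii) and (iii) are each equivalent to Eq.~\eqref{eq:algebraic}.}
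\medskip

These conditions also suffice to remove the ghost from the full decoupling limit, for any matter content. Expressing the matter fields in the coordinates $y$ is an invertible change of variables $\chi\to\hat\chi$, and covariance gives $S_m[G,\chi]=S_m[\eta,\hat\chi]$. The gravitational fields are untouched. The limit is therefore that of the ghost-free vacuum theory, with all its helicities, together with a separate matter sector in flat space.

\section{Matter metrics with and without translation symmetry}
\label{sec:couplings}

An algebraic metric is completely determined by its helicity-0 sector. Indeed, at any point we can choose coordinates with $e^a_\mu=\delta^a_\mu$, in which $g=\eta$ and $\partial\phi=\sqrt\gamma$. Restoring the dependence on $\bar\phi$, the algebraic solutions are thus exactly
\begin{equation}
G_{\mu\nu}=\eta_{ab}E^a_\mu E^b_\nu\,,\qquad
E^a_\mu=A^a{}_b(\phi)\,e^b_\mu+B^a{}_b(\phi)\,\partial_\mu\phi^b\,.
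\label{eq:covariant}
\end{equation}

To impose symmetries, consider the quadratic form on $\mathbb R^4\oplus\mathbb R^4$,
\begin{equation}
Q(v,w)\equiv(Av+Bw)^T\eta\,(Av+Bw)\,.
\end{equation}
It has rank four, with one negative and three positive directions. We have $G(v,v)=Q(v,Sv)$, and the pairs $(v,Sv)$ fill an open set, so $G$ determines $Q$ uniquely. In turn, $Q$ determines $A$ and $B$ up to a common Lorentz transformation acting from the left. This has two consequences. First, $Q$ does not change as we move the background $\bar S$, so \eqref{eq:covariant} holds on the whole connected domain of $G$. Second, $Q$ is invariant under every internal Lorentz symmetry that fixes $\bar\phi$.

\subsection{Poincar\'e symmetry}

If $G$ is Poincar\'e invariant, $Q$ is independent of $\phi$ and Lorentz invariant. Then $Q=q\otimes\eta$ with $q$ a symmetric $2\times2$ matrix. The rank and signature of $Q$ force $q$ to be positive semi-definite of rank one, so we can take $A=\alpha$ and $B=\beta$ proportional to the identity. The algebraic part of $G$ is the composite metric \eqref{eq:composite}.

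This extends the quartic result of Ref.~\cite{GK} to all orders, independently of the parameterisation. It also shows that degeneracy alone selects the composite metric, with no appeal to second order equations or to matter loops.

With derivatives, the general solution is $y=\alpha x+\beta\phi+\xi$. Non-trivial examples exist. For instance, the covariant vielbein
\begin{equation}
E^a_\mu=\alpha\,e^a_\mu+\beta\,\partial_\mu\phi^a+\frac{c}{\Lambda_3^2}\,\partial_\mu\!\left(e^a_\nu\,g^{\nu\rho}\,\partial_\rho\,{\rm tr}\sqrt\gamma\right)
\end{equation}
gives $\xi^a=c\,\partial^a\Box\pi$. However, $\xi$ only changes the coordinates in which the matter fields are expressed. In the decoupling limit, every Poincar\'e invariant solution is therefore the composite coupling up to a relabelling of matter.

\subsection{Broken translations}

We now keep only the internal Lorentz symmetry, and work where $X\equiv\phi^a\phi_a\neq0$. The stabiliser of $\phi^a$ is $SO(3)$ or $SO(1,2)$. It splits the field space into a singlet along $\phi^a$ and an orthogonal triplet, with metrics $\eta_\parallel$ and $\eta_\perp$. Invariance gives
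\begin{equation}
Q=q_\parallel\otimes\eta_\parallel+q_\perp\otimes\eta_\perp\,,\qquad
{\rm rank}\,q_\parallel+3\,{\rm rank}\,q_\perp=4\,.
\end{equation}
Both $2\times2$ matrices must have rank one, and the signature of $Q$ makes both positive semi-definite. Each is then specified by two functions of $X$, which we call $(\hat\alpha,\hat\beta)$ for the singlet and $(\alpha,\beta)$ for the triplet. The most general algebraic solution is
\begin{equation}
G_{\mu\nu}=\alpha^2g_{\mu\nu}+2\,\alpha\beta\,(g\sqrt\gamma)_{\mu\nu}+\beta^2f_{\mu\nu}
+\frac{\hat U_\mu\hat U_\nu-U_\mu U_\nu}{X}\,,
\label{eq:new}
\end{equation}
where
\begin{equation}
U_\mu\equiv\phi_a\big(\alpha\,e^a_\mu+\beta\,\partial_\mu\phi^a\big)\,,\qquad
\hat U_\mu\equiv\phi_a\big(\hat\alpha\,e^a_\mu+\hat\beta\,\partial_\mu\phi^a\big)\,.
\end{equation}
The four functions are arbitrary as long as $G$ is non-degenerate. The metric extends across $X=0$ if $\alpha$, $\beta$, $(\hat\alpha-\alpha)/X$ and $(\hat\beta-\beta)/X$ are smooth there.

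Some special cases are known. The conformal coupling $\alpha^2(X)\,g$ and the disformal reference metric, obtained for $\alpha=\hat\alpha=0$, both appear in Ref.~\cite{GKK}. A composite metric whose coefficients depend on an external scalar was used in Ref.~\cite{Mukohyama}. The new feature of \eqref{eq:new} is that the directions along and across $\phi^a$ mix the two vielbeins with independent weights.

\subsection{Matter loops}

We can also apply the second test of Ref.~\cite{Huang}, by asking when $\sqrt{-G}$ is a potential of the form in \eqref{eq:action}. If $(\hat\alpha,\hat\beta)=\kappa(X)\,(\alpha,\beta)$, the vielbein is $\alpha e+\beta\,d\phi$ with its component along $\phi^a$ rescaled by $\kappa$. Up to a sign,
\begin{equation}
\sqrt{-G}=\kappa\,\sqrt{-g}\,\sum_{n=0}^4\alpha^{4-n}\beta^n\,e_n(\sqrt\gamma)\,,
\end{equation}
which is a generalised massive gravity potential.

Conversely, suppose that $\det(A+BS)$ equals a combination of the $e_n(S)$. Both sides are polynomials, so the equality holds for every $S$. For $S$ diagonal in a frame adapted to $\phi^a$, the determinant is $(\hat\alpha+\hat\beta s_0)\prod_{i=1}^3(\alpha+\beta s_i)$. This is symmetric in the four eigenvalues only if $\hat\alpha\beta=\alpha\hat\beta$. The couplings that pass both tests are therefore exactly
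\begin{equation}
G_{\mu\nu}=\alpha^2g_{\mu\nu}+2\,\alpha\beta\,(g\sqrt\gamma)_{\mu\nu}+\beta^2f_{\mu\nu}+\frac{\kappa^2-1}{X}\,U_\mu U_\nu\,,
\label{eq:three}
\end{equation}
with three free functions $\alpha(X)$, $\beta(X)$ and $\kappa(X)$.

\subsection{Vector modes}

At first order in $m$, the vector modes enter the matter action. The algebraic part of $G$ produces vertices of the schematic form
\begin{equation}
\frac{m}{\Lambda_3^{3n+3}}\,\partial V\,(\partial^2\pi)^n\,T\,,
\label{eq:vector}
\end{equation}
suppressed by scales $(\Lambda_3^{3n+3}/m)^{1/(3n+2)}>\Lambda_3$. For the composite metric, the $n=1$ vertex led to the bound $(\alpha\beta)^{-1/5}(m^3M_p^2)^{1/5}$ on the cut-off \cite{Matas}.

One might hope to cancel these vertices with derivative terms or with the new free functions. We show in Appendix~\ref{app:vector} that they all vanish on conserved sources only if the algebraic part of $G$ is
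\begin{equation}
C(\phi)\,g_{\mu\nu}\qquad\text{or}\qquad M_{ab}(\phi)\,\partial_\mu\phi^a\partial_\nu\phi^b\,,
\label{eq:unmixed}
\end{equation}
whatever derivative terms are added. In particular, no local correction to the composite metric removes the vertex found in Ref.~\cite{Matas}.

\section{Discussion}
\label{sec:discussion}

We have classified the matter metrics of massive gravity without restricting their internal symmetry or their finite derivative order. In the decoupling limit, the stability conditions force the metric to be flat, and locality then fixes its inertial coordinates to be \eqref{eq:main}. With Poincar\'e symmetry this leaves the composite coupling, up to a relabelling of matter. Without translations, it gives the couplings \eqref{eq:new} and \eqref{eq:three}.

The new couplings are ghost-free in the same sense as the composite one, namely in the decoupling limit. We do not claim that the constraint survives at all scales, and the vector vertices \eqref{eq:vector} should be expected to limit the effective theory. For derivative-dependent metrics, our necessary conditions rest on criteria (i) and (ii), and hold near constant backgrounds. We have not excluded such metrics that violate both criteria and still avoid the ghost through a chain of degeneracies. For algebraic metrics, criterion (iii) closes this loophole. We also assumed that each sector couples through one metric that does not depend on the matter fields. Formulations with independent vielbeins \cite{dRT,DeFelice} and couplings of matter to the curvature of $G$ \cite{HeisenbergDerivative} raise separate questions.

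The additional functions may be useful in cosmology. Take an open universe with lapse $N$ and scale factor $a$, and let $\phi^a=\varphi(t)\,u^a$ with $u^a$ on the unit hyperboloid. The metric \eqref{eq:new} then has lapse $\hat\alpha N+\hat\beta\dot\varphi$ and scale factor $\alpha a+\beta\varphi$. These are controlled by separate functions, whereas the composite coupling ties them together. This is relevant to the difference between the speeds of light and of gravitational waves, noted as a constraint on the composite coupling in Ref.~\cite{GK}. Whether this freedom leads to a viable cosmology requires a study of the perturbations.

\appendix

\section{Locality of the inertial coordinates}
\label{app:locality}

Here we derive Eq.~\eqref{eq:local}. It is a non-linear counterpart of the algebraic Poincar\'e lemma for identically closed local forms \cite{Wald,BBH}, and we give a direct proof.

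Denote by $y_\pi$ the normalised inertial coordinates of $G[\pi]$, for $\pi\in{\cal U}$. They obey
\begin{equation}
\partial_\mu\partial_\nu y_\pi=\Gamma^\rho_{\mu\nu}\,\partial_\rho y_\pi\,,
\end{equation}
where the Christoffel symbols depend on derivatives of $\pi$ up to order $k+1$. We obtain $y_\pi(x)$ by integrating this linear equation along a straight line that starts far away and ends at $x$. Hence $y_\pi(x)$ is smooth along smooth families in ${\cal U}$ with support in a fixed ball. Its first variation $\delta y(x)$ is an integral along the line, linear in $\delta\pi$ and its derivatives up to order $k+1$. As a functional of $\delta\pi$, it is a distribution of order at most $k+1$.

Let $\delta\pi$ be supported in a closed ball that does not contain $x$. For small $s$, the function $\pi+s\,\delta\pi$ lies in ${\cal U}$, and its metric agrees with $G[\pi]$ outside this ball. The exterior of the ball is connected, so $y_{\pi+s\delta\pi}$ and $y_\pi$ differ there by a single Poincar\'e transformation. They agree far away, so this transformation is the identity, and $\delta y(x)=0$.

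By a partition of unity, $\delta y(x)=0$ for every $\delta\pi$ that vanishes near $x$. A distribution of order at most $k+1$ supported at one point is a linear combination of the derivatives up to order $k+1$ at that point \cite{Hormander}. Thus $\delta y(x)$ depends only on the jet of $\delta\pi$ at $x$.

Now let $\pi_0,\pi_1\in{\cal U}$ have the same jet at $x$. The segment between them lies in ${\cal U}$, and the derivative of $y(x)$ along it vanishes. Therefore $y_{\pi_0}(x)=y_{\pi_1}(x)$. Translating $\pi$ simply translates $y_\pi-\bar Ex$, so this difference is a function $Y$ of the jet with no explicit dependence on $x$. Finally, adding monomials times a bump function to $\pi$ gives a smooth family that parameterises all nearby jets, which shows that $Y$ is smooth.

\section{Solution of the degeneracy conditions}
\label{app:degeneracy}

In this Appendix, we solve \eqref{eq:degeneracy} without using Lorentz symmetry. We write $D_{\mathsf X}$ for the derivative with respect to $\Pi$ along a symmetric matrix ${\mathsf X}$, and abbreviate $D_n\equiv D_{nn^T}$. The first condition states that
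\begin{equation}
w^T(D_nG)\,w=0\qquad\text{whenever}\quad n_\mu w^\mu=0\,.
\end{equation}
Any such $w$ can be written as $w^\mu=\Theta^{\mu\nu}n_\nu$ with $\Theta$ antisymmetric. For fixed $\Theta$ the condition is polynomial in $n$, so it extends from an open set to all $n$.

It follows that $D_nG=nz^T+zn^T$ for some covector $z$. Each diagonal entry $(D_nG)_{\mu\mu}=2\,n_\mu z_\mu$ is a quadratic polynomial in $n$ that vanishes when $n_\mu=0$. Hence $z$ is linear in $n$, say $z=Z^Tn$. The matrices $nn^T$ span the symmetric matrices, so
\begin{equation}
D_{\mathsf X}G={\mathsf X}Z+Z^T{\mathsf X}\,.
\label{eq:first}
\end{equation}
An equivalent equation arises in Ref.~\cite{Huang}, where it is analysed using Lorentz invariance. We use its integrability conditions instead.

For linearly independent $n$ and $l$, the identity $D_lD_nG=D_nD_lG$ says that the symmetrised product of $n$ with $(D_lZ)^Tn$ equals that of $l$ with $(D_nZ)^Tl$. A product of two linear forms determines its factors up to scale, so
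\begin{equation}
(D_lZ)^Tn=c(n,l)\,l\,,\qquad(D_nZ)^Tl=c(n,l)\,n\,.
\end{equation}
These relations extend to dependent non-zero pairs by continuity. The first shows that $c$ is linear in $n$, and comparing the two shows that it is symmetric. Therefore $c=n^TKl$ for a symmetric matrix $K$, and $D_{\mathsf X}Z=K{\mathsf X}$.

The integrability condition for this last equation is $(D_nK)\,ll^T=(D_lK)\,nn^T$. For independent $n$ and $l$ both sides must vanish, so $K$ is constant. Integrating twice, with $\bar Z$ the value of $Z$ at $\Pi=0$,
\begin{equation}
G=\bar G+\Pi\bar Z+\bar Z^T\Pi+\Pi K\Pi\,.
\label{eq:quadratic}
\end{equation}

It remains to impose the second condition in \eqref{eq:degeneracy}. Set $\Pi=s\,nn^T$ and $z=\bar Z^Tn$, and let a dot denote contraction with $\bar G^{-1}$. Then $G=\bar G+nr^T+rn^T$, with $r=s\,z+\frac12s^2(n^TKn)\,n$, and
\begin{equation}
\frac{\det G}{\det\bar G}=(1+n\cdot r)^2-(n\cdot n)(r\cdot r)
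=(1+s\,n\cdot z)^2+s^2\,(n\cdot n)\big(n^TKn-z\cdot z\big)\,.
\end{equation}
The second derivative of the square root at $s=0$ is $(n\cdot n)(n^TKn-z\cdot z)$. It vanishes for an open set of $n$ only if $K=\bar Z\bar G^{-1}\bar Z^T$. Eq.~\eqref{eq:quadratic} is then a perfect square,
\begin{equation}
G=(\bar E+B\eta^{-1}\Pi)^T\eta\,(\bar E+B\eta^{-1}\Pi)\,,\qquad
B\equiv\eta^{-1}(\bar E^T)^{-1}\bar Z^T\eta\,,
\end{equation}
which is \eqref{eq:algebraic} with $A=\bar E-B\bar S$.

\section{Vertices with one vector mode}
\label{app:vector}

Here we derive \eqref{eq:unmixed}. Angle brackets denote the $\eta$ inner product and a dagger the corresponding matrix adjoint. Consider a plane wave of $V^a$ with polarisation $v$ and wave vector $\ell$, on a background with constant $S$. For any $w$ with $\langle\ell,w\rangle=0$, a plane wave source proportional to $w^\mu w^\nu$ is conserved. The vertex can therefore vanish on conserved sources only if $\delta G(w,w)=0$.

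This expression is a polynomial in $\ell$, so its homogeneous parts vanish separately. Derivative terms in $G$ contribute at order $\ell^2$ and above. The part linear in $\ell$ comes from the algebraic part \eqref{eq:covariant} alone.

Up to a common factor, the perturbation of $\partial\phi$ is the matrix $j$ with $jw=v\,\langle\ell,w\rangle$. The vielbein changes by a Lorentz generator, $\delta e=\omega=-\omega^\dagger$. Since $e^\dagger\partial\phi$ is self-adjoint by \eqref{eq:vielbein},
\begin{equation}
S\omega+\omega S=j-j^\dagger\,.
\end{equation}
The left hand side is an invertible map on Lorentz generators, because the eigenvalues of $S$ have positive real parts. Using $jw=0$ and $E=A+BS$, the condition becomes
\begin{equation}
\langle A^\dagger Ew,\,\omega w\rangle=0\,.
\label{eq:vectorcondition}
\end{equation}

Fix $w\neq0$. As $v$ ranges over all vectors and $\ell$ over those orthogonal to $w$, the matrices $j-j^\dagger$ span all Lorentz generators. The same is then true of $\omega$, so the vectors $\omega w$ span the hyperplane orthogonal to $w$. Eq.~\eqref{eq:vectorcondition} thus makes $A^\dagger Ew$ parallel to $w$. Since $w$ is arbitrary,
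\begin{equation}
A^\dagger A+A^\dagger B\,S=C(S)\,1\,.
\end{equation}
A rank one variation of $S$ changes the left hand side by a matrix of rank at most one, which can be proportional to the identity only if it vanishes. Hence $A^\dagger B=0$ and $A^\dagger A=C\,1$.

If $C\neq0$, then $A$ is invertible, so $B=0$ and $G=C\,g$. If $C=0$, then $A^\dagger E=0$ with $E$ invertible, so $A=0$ and $G_{\mu\nu}=(B^T\eta B)_{ab}\,\partial_\mu\phi^a\partial_\nu\phi^b$. These are the two cases in \eqref{eq:unmixed}. For the composite metric, the left hand side of \eqref{eq:vectorcondition} is $\alpha\beta\,\langle Sw,\omega w\rangle$. At first order in $\Pi$ around $\bar S=1$, this is the vertex of Ref.~\cite{Matas}.

\end{document}
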